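\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Pp}{\mathscr P}
\newcommand{\Bb}{\mathscr B}
\newcommand{\D}{\mathfrak D}
\newcommand{\Av}{\mathcal A}
\newcommand{\M}{\mathsf M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Second order structure of the singular set]{Second order structure of the singular set in the thin obstacle problem for degenerate parabolic equations}
\author{Claude}
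\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the thin obstacle problem for parabolic equations with weight $|y|^a$, $a=1-2s\in(-1,1)$, which localizes the obstacle problem for $(\p_t-\Delta_x)^s$. The strata of its singular set are known to lie in countably many space-like $C^{1,0}$ or time-like $C^1$ manifolds. For $s\le1/2$ and sufficiently smooth obstacles, we prove that every stratum lies locally in a single manifold of class $C^2$ in space and $C^1$ in time, with no exceptional set, and that the blowup is a Lipschitz function of the singular point. For $s>1/2$ the same holds at all points of frequency two, on the top-dimensional strata, and at all points of a given frequency if $s$ is close to $1/2$. At the remaining points we obtain a logarithmic modulus of continuity. The proofs rest on a Monneau type inequality for the difference of two solutions.
\end{abstract}

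\maketitle

\tableofcontents

\section{Introduction}

Much of the recent work on thin obstacle problems concerns the geometry of the free boundary near its non-regular points. This paper is devoted to the regularity of the \emph{singular set} in the problem
\begin{equation}\label{pb}
\begin{cases}
y^a\p_tU=\operatorname{div}_X(y^a\nabla_XU)&\text{in }\mathbb Q_1^+,\\
\min\{U-\psi,\,-\p_y^aU\}=0&\text{on }Q_1,
\end{cases}
\end{equation}
where $a\in(-1,1)$ and $\psi$ is the thin obstacle. The notation is explained in Section~\ref{S:prelim}. For $a=0$ this is the parabolic Signorini problem. In general, by the extension theorems of \cite{NS,ST}, it is the local form of the obstacle problem for $(\p_t-\Delta_x)^s$ with $a=1-2s$, see \cite{ACM}.

A free boundary point $z$ is singular if the coincidence set has zero density there. The blowup at $z$ is then a polynomial $p_z$ of even parabolic degree $\kappa$. The singular set splits into strata $\Sigma^d_\kappa$, where $d$ is the dimension of the space of spatial directions in which $p_z$ is invariant. Extending the work \cite{DGPT} on the case $a=0$, Banerjee, Danielli, Garofalo and Petrosyan proved the following in \cite[Theorem 11.2]{BDGP}. Let $\psi\in H^{\ell,\ell/2}$, $\ell\ge4$ and $\kappa<\ell$. If $d<n$, then $\Sigma_\kappa^d$ lies in countably many graphs $x''=g(x',t)$, $x'\in\R^d$, with $g$ and $\nabla_{x'}g$ continuous. If $d=n$, it lies in countably many $C^1$ graphs $t=h(x)$.

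Our main result, Theorem~\ref{T:main}, gains a full derivative. It applies at $z_0\in\Sigma_\kappa^d$ in each of the following cases.
\begin{itemize}
\item[(A)] $s\le1/2$, or more generally $s<s_0$ for a certain $s_0=s_0(n,\kappa)>1/2$.
\item[(B)] $s\in(0,1)$ is arbitrary, and the zero set of $p_{z_0}(\cdot,0,-1)$ lies in the union of a hyperplane through the origin and an algebraic set of dimension at most $n-2$.
\end{itemize}
Case (B) includes all points with $\kappa=2$ and all points of the top-dimensional strata. If $\ell>\kappa+1$, we show that near $z_0$ the map $z\mapsto p_z$ is Lipschitz, and that $\Sigma^d_\kappa$ lies in \emph{one} graph $x''=g(x',t)$ with $\nabla_{x'}^2g$ and $\p_tg$ continuous. If $p_{z_0}$ depends on $t$, then $\Sigma_\kappa^d$ lies in one $C^2$ manifold of dimension $d$ only, and singular points near $z_0$ satisfy $|t_1-t_2|\le C|x_1-x_2|^3$. For $\kappa<\ell<\kappa+1$ we obtain manifolds of H\"older class $1+\ell-\kappa$, which is optimal.

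We do not know whether these conclusions hold at every point when $s\ge s_0$. The points left out have $\kappa\ge4$ and form a set of parabolic Hausdorff dimension at most $n$, while the singular set may have dimension $n+1$. For them, Theorem~\ref{T:log} gives a single manifold whose spatial tangent planes have the modulus of continuity $|\log r|^{-1/2}$.

In the time-independent case the $C^1$ stratification goes back to \cite{GP,GRO}. It was improved to $C^{1,\log}$ for $a=0$ in \cite{CSV}. Following \cite{FS}, Fern\'andez-Real and Jhaveri \cite{FRJ} obtained $C^2$ coverings outside lower-dimensional exceptional sets, for $\kappa=2$ and for the top stratum. They also obtained a $C^{1,\alpha}$ covering of the whole top stratum when $a<0$. In the parabolic case with $a=0$, Shi \cite{Sh} proved a doubly logarithmic rate for the norm of the rescalings, and Arya and Shi \cite{AS} extended the $C^{1,0}$ structure theorem to variable coefficients. For time-monotone solutions, Carducci, Colombo and Torres-Latorre \cite{CCT} studied the size of the non-regular set and covered the points of frequency two by $C^1$ manifolds.

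Our approach uses neither second blowups nor a rate of convergence to $p_z$. We compare the solution centered at one singular point with the solution centered at another. In the self-similar variables used in \cite{Sh}, their difference solves a linear equation with a dissipative source carried by the coincidence sets. We show that such a source feeds the modes of degree less than $\kappa$ less than it feeds those of higher degree, and so the difference stays as small at all scales as it is at scale one. The condition behind this is a frequency-domain inequality, of the kind used for cone conditions in the theory of inertial manifolds \cite{Mk,An}.

The paper is organized as follows. Section~\ref{S:prelim} fixes the notation. In Section~\ref{S:classes} we remove the obstacle and introduce a class of functions containing the differences and the derivatives of solutions. Section~\ref{S:WM} draws first order consequences from the Weiss and Monneau formulas. The inequality for differences is proved in Section~\ref{S:diff}. It yields the Lipschitz dependence of blowups in Section~\ref{S:lip} and the second order estimates in Section~\ref{S:second}. The structure theorems are stated and proved in Section~\ref{S:structure}. The appendix verifies the frequency-domain inequality in cases (A) and (B).

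\section{Notations and Preliminaries}\label{S:prelim}

We write $X=(x,y)\in\R^{n+1}_+=\R^n\times(0,\infty)$ and $|(X,t)|=(|X|^2+|t|)^{1/2}$. A point $z=(x,t)$ is identified with $(x,0,t)$. We let $Q_1=B_1\times(-1,0]$ and $\mathbb Q_1^+=\{|X|<1,\ y>0\}\times(-1,0]$, and we set
\[
\p_y^aU=\lim_{y\to0^+}y^aU_y,\qquad \Bb=\Delta_x+\p_y^2+\frac ay\p_y .
\]
The parabolic H\"older classes $H^{\ell,\ell/2}$ are those of \cite{DGPT}, and are of Lipschitz type for integer $\ell$. A function $g(x,t)$ is of class $C^{2,1}$ if $g,\nabla_xg,\nabla^2_xg,\p_tg$ are continuous.

Throughout, $\psi\in H^{\ell,\ell/2}(Q_1)$ with $\ell\ge4$, and $U$ solves \eqref{pb}. As in \cite{BDGP} (see also \cite{BDGP2}), locally $\nabla_xU$ and $y^aU_y$ are H\"older continuous, $U_t$ is bounded, and $\nabla U_{x_i}\in L^2(y^a)$. We fix $\kappa=2m<\ell$ and put
\[
\beta=\ell-\kappa,\qquad \alpha=\min\{1,\beta\}.
\]
If $\beta=1$ we decrease $\ell$ slightly, so that we may always assume $\beta\ne1$.

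Let $H=L^2(\R^{n+1}_+,\gamma)$, where $d\gamma=c\,y^ae^{-|X|^2/4}dX$ is a probability measure. Its inner product and norm are $\ip\cdot\cdot$ and $\|\cdot\|$. The operator $A=-2\Bb+X\cdot\nabla$, with the Neumann condition, is defined by $\ip{Au}v=2\int\nabla u\cdot\nabla v\,d\gamma$. Let $\Pp_j$ be the space of parabolically $j$-homogeneous polynomials $P$, even in $y$, with $\p_tP=\Bb P$. We identify $P$ with $P(\cdot,-1)$. The spectrum of $A$ is $\{0,1,2,\dots\}$, and the eigenspaces are the $\Pp_j$. We denote the spectral projections by $\pi_j$, and we write $\pi_{<k}=\sum_{j<k}\pi_j$. The form domain $H^1$ has the norm $\|u\|_1^2=\sum(1+j)\|\pi_ju\|^2$, and $H^{-1}$ is its dual.

The letter $R$ denotes an infinitesimal rotation of the $x$ variables, of bounded size. For $e\in\R^n$ one has $\pi_j\p_e=\p_e\pi_{j+1}$ and $\pi_jR=R\pi_j$. The semigroup $e^{-\tau A}$ is given by the explicit kernel in \cite[Section 2]{BDGP}. It preserves positivity and polynomial bounds, and $e^{-A}$ maps $H$ continuously into the functions bounded on bounded sets.

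Every polynomial $q(x,t)$ has a unique extension $\tilde q$, even in $y$, with $\p_t\tilde q=\Bb\tilde q$ \cite[Lemma 3.2]{BDGP}. Let $\Pp_\kappa^+$ be the cone of those $p\in\Pp_\kappa$ with $p(x,0,t)\ge0$ for $t\le0$. Let $q_z$ be the Taylor polynomial of $\psi$ at $z$ of parabolic degree less than $\ell$. We use the following facts from \cite[Lemma 10.2 and Section 11]{BDGP}. If $z$ belongs to the set $\Sigma_\kappa$ of singular points of frequency $\kappa$, then the $\kappa$-homogeneous rescalings at $z$ of $U-\tilde q_z$ (cut off in $X$) are bounded in the Gaussian space-time $L^2$ norm, and they converge to a nonzero $p_z\in\Pp_\kappa^+$. The strata are
\[
\Sigma_\kappa^d=\{z\in\Sigma_\kappa\mid\dim L_z=d\},\qquad L_z=\{\xi\in\R^n\mid \p_\xi p_z=0\}.
\]

Finally, we recall Whitney's extension theorem, see \cite[Chapter VI]{St} and, for the parabolic construction, \cite[Appendix B]{DGPT}. Let $E\subset\R^d\times\R$ be compact, and for $z,z'\in E$ write $z'-z=(\xi,\theta)$ and $r=|z'-z|$. If $\omega$ is a concave modulus and
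\begin{equation}\label{Wh1}
|g(z')-g(z)-G(z)\xi|\le Cr\omega(r),\qquad|G(z')-G(z)|\le C\omega(r),
\end{equation}
then $g$ has an extension satisfying \eqref{Wh1} everywhere, with $G=\nabla_xg$ and a larger $C$. We call this class $H^{1+\omega}$. For $\omega=r^\alpha$ it is $H^{1+\alpha,(1+\alpha)/2}$. If instead $B,b$ are continuous, $B$ is a symmetric bilinear form, and uniformly on $E$
\begin{equation}\label{Wh2}
\begin{gathered}
g(z')-g(z)=G(z)\xi+\tfrac12B(z)(\xi,\xi)+b(z)\theta+o(r^2),\\
G(z')-G(z)=B(z)(\xi,\cdot)+o(r),
\end{gathered}
\end{equation}
then $g$ has an extension of class $C^{2,1}$.

\section{Classes of solutions}\label{S:classes}

We fix $z_0=(x_0,t_0)\in\Sigma_\kappa^d$ and translate so that $x_0=0$. We let $N$ be a small compact convex neighborhood of $z_0$ relative to $Q_1$, and $\tau_0$ a large number. We will shrink $N$ and increase $\tau_0$ finitely many times. Constants may depend on $U$, $\psi$ and $z_0$, but not on the points of $N$. We first subtract the obstacle in a way that does not depend on the center.

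\begin{lemma}\label{L:V}
For $t\le0$ near $t_0$ there is a function $V$, with bounded support in $X$, such that $V=U-\tilde q_z+O(|\cdot-z|^\ell)$ near each $z\in N$, and
\begin{equation}\label{eqV}
\p_tV-\Bb V=F\ \text{ for }y>0,\qquad\min\{V,-\p_y^aV\}=0\ \text{ for }y=0 .
\end{equation}
The functions $V,\nabla_xV,V_t,y^aV_y$ are bounded, and $\nabla V_{x_i},\nabla V_t\in L^2(y^a)$. Moreover $F=F_1+F_2$, where
\[
|F_1|\le Cy^{\ell-2},\qquad|\nabla_xF_1|\le Cy^{\ell-3},\qquad|\p_tF_1|\le Cy^{\ell-4},
\]
while $F_2$ is bounded, vanishes near $X=0$, and $\nabla_xF_2,\p_tF_2\in L^2(y^a)$.
\end{lemma}

\begin{proof}
Take $\varphi\in C_c^\infty(B_1\times(0,1))$ such that convolution with $\varphi$ fixes the polynomials of parabolic degree less than $\ell$. With $\varphi_y=y^{-n-2}\varphi(x/y,t/y^2)$, set
\[
\Psi=\sum_{0\le 2j<\ell}c_jy^{2j}(\p_t-\Delta_x)^j(\psi*\varphi_y),\qquad c_j=\prod_{i=1}^j\frac1{2i(2i-1+a)} .
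\]
If $\psi$ is replaced by $q_z$, this formula returns $\tilde q_z$. Since $\psi-q_z=O(|\cdot-z|^\ell)$, we get $\Psi-\tilde q_z=O(|\cdot-z|^\ell)$. For the same reason, every derivative of parabolic order $i$ of $\Psi-\tilde q_z$ is $O(y^{\ell-i})$ at the point of height $y$ above $z$. Hence $\Psi=\psi$ and $\p_y^a\Psi=0$ on $\{y=0\}$, and $(\p_t-\Bb)\Psi$ obeys the bounds required of $F_1$.

The function $W=U-\Psi$ therefore solves a problem of the form \eqref{eqV} locally. Test the equation for a time difference quotient of $W$ with that quotient times a squared cut-off. The boundary term has a favorable sign, and we obtain $\nabla W_t\in L^2_{\rm loc}(y^a)$. Finally, let $V=\phi W$, where $\phi=\phi_1(x)\phi_2(y)\ge0$ is a cut-off with small support and $\phi_1,\phi_2$ equal $1$ near the origin. Then $F_1=-\phi(\p_t-\Bb)\Psi$ and $F_2=-2\nabla\phi\cdot\nabla W-W\Bb\phi$ have the stated properties.
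\end{proof}

For a function $g$, an integer $k$ and $z=(x_z,t_z)\in N$, we write
\[
[g]^k_z(X,\tau)=e^{k\tau}g(x_z+e^{-\tau}x,\ e^{-\tau}y,\ t_z-e^{-2\tau}),\qquad u_z=[V]_z^\kappa,\qquad f_z=2[F]_z^{\kappa-2}.
\]
With a dot denoting $\p_\tau$, problem \eqref{eqV} becomes
\begin{equation}\label{equ}
\dot u_z+(A-\kappa)u_z=\nu_z+f_z,\qquad u_z(\cdot,0,\tau)\ge0 .
\end{equation}
Here $\nu_z(\tau)\in H^{-1}$ is a nonnegative measure on $\R^n\times\{0\}$ with bounded density, concentrated on $\{u_z(\cdot,0,\tau)=0\}$. For two points $z,z'\in N$ we always write
\[
z'-z=\zeta=(\xi,\theta),\qquad r=|\zeta|,\qquad \p_\zeta=\xi\cdot\nabla_x+\theta\p_t,
\]
and we assume that $r$ is small. Lemma~\ref{L:V} gives $|f_z|\le Ce^{-\beta\tau}(1+|X|)^{\ell}$. In the norm of $L^2((\tau,\tau+1);H)$ it also gives
\begin{equation}\label{force}
\begin{gathered}
[\nabla_xF]_z^{\kappa-3},\ [\p_tF]_z^{\kappa-4},\ Rf_z=O(e^{-\beta\tau}),\\
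f_{z'}-f_z=O(\min\{1,re^\tau\}e^{-\beta\tau}).
\end{gathered}
\end{equation}
The contribution of $F_2$ is negligible here because of the Gaussian weight.

\begin{dfn}\label{D:class}
Let $K\subset\R^n$ be closed and let $I$ be an interval. We say that $g\in L^\infty_{\rm loc}(I;H)\cap L^2_{\rm loc}(I;H^1)$ belongs to $\D_k(K)$, with \emph{forcing} $f\in L^2_{\rm loc}(I;H)$, if the following hold in the sense of distributions on $I$:
\begin{align}
\frac d{d\tau}\ip g\phi+\ip{(A-k)g}\phi&=\ip f\phi,\label{Da}\\
\frac12\frac d{d\tau}\|g\|^2+\ip{(A-k)g}g&\le\ip fg .\label{Db}
\end{align}
Here $\phi$ is any Lipschitz function with compact support in $\overline{\R^{n+1}_+}\setminus(K\times\{0\})$.
\end{dfn}

Statements about the values of such functions are understood for a.e.\ $\tau$. From \eqref{Db} we get, for $\tau_1<\tau_2$ and $\Phi=\int_{\tau_1}^{\tau_2}\|f\|$,
\begin{align}
\|g(\tau_2)\|&\le e^{k(\tau_2-\tau_1)}(\|g(\tau_1)\|+\Phi),\label{gron}\\
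\|g(\tau_2)\|&\le\|g(\tau_1)\|+\Big(2k\int_{\tau_1}^{\tau_2}\|\pi_{<k}g\|^2\Big)^{1/2}+2\Phi .\label{low}
\end{align}

\begin{lemma}\label{L:class}
\begin{itemize}
\item[(i)] If two functions solve problems of the form \eqref{equ}, with measures supported in $K$, then their difference is in $\D_\kappa(K)$. Its forcing is the difference of the forcings.
\item[(ii)] Suppose that $\nu_z(\tau)$ is supported in $K$ for $\tau\in I$. Let $\mathsf D$ be a linear combination of $\p_{x_i}$, $\p_t$ and infinitesimal rotations about $x_z$. Then $[\mathsf DV]^k_z\in\D_k(K)$, with forcing $2[\mathsf DF]_z^{k-2}$.
\item[(iii)] The coefficients of $\mathsf D$ may depend smoothly on $\tau$. The forcing then acquires the additional term $[\dot{\mathsf D}V]_z^k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $\ip{\nu_1-\nu_0}{u_1-u_0}\le0$. In (ii), we obtain \eqref{Da} by differentiating \eqref{eqV} where $\p_y^aV$ vanishes. To get \eqref{Db}, apply (i) with $K=\R^n$ to $V$ and its image under the flow of $\mathsf D$. The difference quotients converge in $L^2_{\rm loc}(I;H^1)$ by Lemma~\ref{L:V}, and a change of $k$ only multiplies the function by an exponential.

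For (iii), note that the difference of the two sides of \eqref{Db} is a quadratic form in the coefficients of $\mathsf D$, with values in distributions. By (ii) it is nonnegative, so it is given by a nonnegative matrix-valued measure. It therefore remains nonnegative on coefficients that depend on $\tau$. This is \eqref{Db} with the additional term, and \eqref{Da} follows from the product rule.
\end{proof}

\section{Weiss and Monneau type formulas}\label{S:WM}

In this section $a\in(-1,1)$ and $z_0$ are arbitrary. We let
\[
S=\Big\{z\in N\ \Big|\ \sup_{\tau\ge\tau_0}\|u_z(\tau)\|<\infty\Big\}.
\]
The facts recalled in Section~\ref{S:prelim} and \eqref{gron} give $\Sigma_\kappa\cap N\subset S$.

\begin{lemma}\label{L:WM}
The set $S$ is compact. The blowup extends to a continuous map $z\mapsto p_z\in\Pp_\kappa^+$ on $S$, and $u_z(\tau)\to p_z$ in $H$ uniformly on $S$. For $z\in S$ and $\tau\ge2\tau_0$,
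\begin{equation}\label{decay}
\int_\tau^\infty\big(\|\dot u_z\|^2+\|\pi_{<\kappa}u_z\|^2\big)+\int_\tau^{\tau+1}\|u_z-\pi_\kappa u_z\|_1^2\le\frac C\tau .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $z$ and let $\mathscr W=\ip{(A-\kappa)u}u$. Lemma~\ref{L:V} and the equation give $\dot u\in L^2_{\rm loc}(H^1)$. The trace of $u$ is locally Lipschitz, so the trace of $\dot u$ vanishes a.e.\ on its zero set. Thus $\ip\nu{\dot u}=\ip\nu u=0$, and for $p\in\Pp_\kappa^+$ we obtain the Weiss and Monneau formulas
\begin{equation}\label{WM}
\dot{\mathscr W}\le-\|\dot u\|^2+\|f\|^2,\qquad
\frac12\frac d{d\tau}\|u-p\|^2=-\mathscr W-\ip\nu p+\ip f{u-p}.
\end{equation}
The function $\mathscr W_1=\mathscr W+\int_\tau^\infty\|f\|^2$ is nonincreasing. It is nonnegative, since otherwise the second formula with $p=0$ would make $u$ unbounded. As $\ip\nu p\ge0$, it follows that
\begin{equation}\label{Mon}
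\|u(\tau')-p\|\le\|u(\tau)-p\|+Ce^{-\beta\tau},\qquad\tau'\ge\tau .
\end{equation}
Taking $p=0$, we see that $u_z$ is bounded uniformly on $S$. Hence $S$ is closed.

Next, $\mathscr W=\ip{f-\dot u}u\le C(\|\dot u\|+e^{-\beta\tau})$. So $\mathscr W_2=\mathscr W_1+e^{-\beta\tau}$ satisfies $\dot{\mathscr W}_2\le-c\mathscr W_2^2$. This gives $\mathscr W_2\le C/\tau$, and then $\int_\tau^\infty\|\dot u\|^2\le C/\tau$.

We control the low modes by a neutral one, in the spirit of \cite{AS}. Let $P_*\in\Pp_\kappa^+$ have the trace $(|x|^2-t)^m$. Then $\ip\nu{P_*}=\ip{\dot u-f}{P_*}$. If $P\in\Pp_j$ and $j<\kappa$, then $|P|\le C\|P\|P_*$ on $\{y=0\}$. Since $\nu\ge0$ and $(j-\kappa)\pi_ju=\pi_j(\nu+f-\dot u)$, we find $\|\pi_{<\kappa}u\|\le C(\|\dot u\|+\|f\|)$. Together with $\|u-\pi_\kappa u\|_1^2\le C(|\mathscr W|+\|\pi_{<\kappa}u\|^2)$, this proves \eqref{decay}.

By \eqref{decay}, $u_z$ converges in $H^1$ along a sequence to some $p_z\in\Pp_\kappa$, whose trace is nonnegative. By \eqref{Mon}, $u_z(\tau)\to p_z$. Given $\ve>0$, fix a large $\tau$ with $\|u_z(\tau)-p_z\|<\ve$. The same inequality holds for $u_{z'}(\tau)$ if $z'\in S$ is near $z$, and by \eqref{Mon} it persists for later times with $2\ve$ in place of $\ve$. This proves the continuity of $p_z$ and, by compactness, the uniform convergence.
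\end{proof}

\begin{lemma}\label{L:conv}
As $\tau\to\infty$, uniformly on $S$, we have $\p_eu_z\to\p_ep_z$ and $Ru_z\to Rp_z$ in $H$. Moreover $u_z\ge p_z-o(1)$ uniformly on bounded sets.
\end{lemma}

\begin{proof}
Let $(g,P,k)$ be $(\p_eu_z,\p_ep_z,\kappa-1)$ or $(Ru_z,Rp_z,\kappa)$. Then $g\in\D_k(\R^n)$ with exponentially small forcing $f$, and $\pi_{<k+1}g\to P$ uniformly. By \eqref{Db},
\[
\frac12\frac d{d\tau}\|g\|^2\le-\|g\|^2+\|\pi_kg\|^2+(k+1)\|\pi_{<k}g\|^2+\|f\|\|g\| .
\]
Hence $\limsup\|g\|\le\|P\|$ uniformly, and therefore $g\to P$. For the last claim, write Duhamel's formula for $u_z-p_z$ on $(\tau-1,\tau)$ and discard the nonnegative contribution of $\nu_z$. By the properties of the semigroup, on a bounded set we get $u_z(\tau)-p_z\ge-C\|u_z(\tau-1)-p_z\|-Ce^{-\beta\tau}$.
\end{proof}

We say that $S$ is \emph{$\omega$-regular} if for all $z,z'\in S$
\begin{equation}\label{reg}
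\begin{gathered}
\|p_{z'}-p_z\|\le C\omega(r),\qquad\|\p_\xi p_z\|\le Cr\omega(r),\\
|\theta|\le Cr^2\omega(r)\quad\text{in case }\p_tp_{z_0}\not\equiv0 .
\end{gathered}
\end{equation}

\begin{prop}\label{P:log}
The set $S$ is $\omega$-regular with $\omega(r)=|\log r|^{-1/2}$.
\end{prop}

\begin{proof}
Let $T=\log(1/r)$ and $\omega=\omega(r)$. By \eqref{decay} there are $\tau_1\in(T-1,T)$ and $P,P'\in\Pp_\kappa$ such that
\[
\|u_z(\tau_1)-P\|_1+\|u_{z'}(\tau_1)-P'\|_1\le C\omega .
\]
By the bound on $\dot u$, the same holds in the norm of $H$ on all of $(T-1,T)$. So $V$ is within $C\omega r^\kappa$, in weighted mean square, of both $P(\cdot-z)$ and $P'(\cdot-z')$ on the cylinder $\{|X-(x_z,0)|<r,\ 2r^2<t_z-t<3r^2\}$. Comparing the homogeneous parts of degrees $\kappa$, $\kappa-1$ and $\kappa-2$ of $P(\cdot+\zeta)-P'$, we obtain
\[
\|P-P'\|+r^{-1}\|\p_\xi P\|+r^{-2}\|\theta\p_tP+\tfrac12\p_\xi^2P\|\le C\omega .
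\]
As $P$ is close to $p_{z_0}$, this proves the claim about $\theta$. It also gives $\|u_{z'}(\tau_1)-u_z(\tau_1)\|\le C\omega$ and $\|\p_\xi u_z(\tau_1)\|\le Cr\omega$. Now apply \eqref{low} on $(\tau_1,\infty)$ to $u_{z'}-u_z\in\D_\kappa(\R^n)$ and to $\p_\xi u_z\in\D_{\kappa-1}(\R^n)$. The low modes are controlled by \eqref{decay} and the forcings by \eqref{force}. This yields the other two estimates.
\end{proof}

Suppose that $d<n$, and choose coordinates $x=(x',x'')\in\R^d\times\R^{n-d}$ with $L_{z_0}=\{x''=0\}$. The Gram matrix $\M_z=\ip{\nabla''p_z}{\nabla''p_z}$ is uniformly invertible on $S$ when $N$ is small. We define the $(n-d)\times d$ matrix $G_z$ by the identity
\begin{equation}\label{defG}
\ip{\p_\xi p_z}{\nabla''p_z}=\M_z(\xi''-G_z\xi'),\qquad\xi\in\R^n .
\end{equation}
If $S$ is $\omega$-regular, then
\begin{equation}\label{first}
|\xi''-G_z\xi'|\le Cr\omega(r),\qquad|G_{z'}-G_z|\le C\omega(r),\qquad z,z'\in S .
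\end{equation}

\section{A Monneau type inequality for differences}\label{S:diff}

For $\nu\in H^{-1}$, possibly complex, and $\la\in\R$ we set
\[
Q_k^\pm(\nu,\la)=\sum_{\pm(j-k)>0}\frac{|j-k|}{(j-k)^2+\la^2}\|\pi_j\nu\|^2 .
\]
We say that $\nu$ is supported in $K$ if it annihilates the test functions of Definition~\ref{D:class}. For $p\in\Pp_\kappa^+\setminus\{0\}$ we let
\[
Z(p)=\{x\mid p(x,0,-1)=0\},\qquad K_\ve(p)=\{x\mid p(x,0,-1)\le\ve\ \text{ or }\ |x|\ge1/\ve\}.
\]

\begin{dfn}\label{D:adm}
We call $p$ \emph{admissible} if there are $\ve>0$ and $\vartheta\in(0,1)$ such that
\begin{equation}\label{freq}
Q_k^-(\nu,\la)\le\vartheta^2Q_k^+(\nu,\la)
\end{equation}
for $k=\kappa-1$ and $k=\kappa$, all $\la\in\R$, and all $\nu\in H^{-1}$ supported in $K_\ve(p)$.
\end{dfn}

The proof of the next result is given in the appendix.

\begin{prop}\label{P:adm}
There is $s_0=s_0(n,\kappa)>1/2$ such that $p\in\Pp_\kappa^+\setminus\{0\}$ is admissible in each of the following cases:
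\begin{itemize}
\item[(A)] $s<s_0$;
\item[(B)] $Z(p)$ lies in the union of a hyperplane through the origin and an algebraic set of dimension at most $n-2$.
\end{itemize}
\end{prop}

From here until the end of Section~\ref{S:second} we assume that $p_{z_0}$ is admissible, and we let $K=K_\ve(p_{z_0})$. By Lemmas~\ref{L:WM} and~\ref{L:conv}, we may assume that
\begin{equation}\label{supp}
\operatorname{supp}\nu_z(\tau)\subset K_{\ve/2}(p_{z_0})\subset K,\qquad z\in S,\ \tau\ge\tau_0 .
\end{equation}

\begin{thrm}\label{T:diff}
Let $k\in\{\kappa-1,\kappa\}$, let $g\in\D_k(K)$ have forcing $f$, and put $g^\perp=g-\pi_kg$. For a.e.\ $\tau_1<\tau_2$, let $\Phi=\int_{\tau_1}^{\tau_2}\|f\|$ and $M=\operatorname{ess\,sup}_{(\tau_1,\tau_2)}\|g\|$. Then
\begin{multline}\label{key}
\|g(\tau_2)\|^2+c\int_{\tau_1}^{\tau_2}\|g^\perp\|_1^2\\
\le\|g(\tau_1)\|^2+C\big(\|g^\perp(\tau_1)\|^2+\|g^\perp(\tau_2)\|^2+\Phi^2\big)+2\Phi M .
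\end{multline}
If $g$ is bounded in $H$ on $(\tau_1,\infty)$, then, with $M$ and $\Phi$ taken over this interval,
\begin{equation}\label{key2}
M^2+\int_{\tau_1}^\infty\|g^\perp\|_1^2\le C\big(\|g(\tau_1)\|^2+\Phi^2\big).
\end{equation}
\end{thrm}

\begin{proof}
Set
\[
\mathcal E_\pm^2=\int_{\tau_1}^{\tau_2}\sum_{\pm(j-k)>0}|j-k|\|\pi_jg\|^2,\qquad
\hat g(\la)=\int_{\tau_1}^{\tau_2}e^{-\mathrm i\la\tau}g\,d\tau\in H^1 .
\]
By \eqref{Da} we have $(A-k+\mathrm i\la)\hat g=\hat\nu+\hat h$, where $\hat\nu(\la)\in H^{-1}$ is supported in $K$ and
\[
\hat h(\la)=\int_{\tau_1}^{\tau_2}e^{-\mathrm i\la\tau}f\,d\tau+e^{-\mathrm i\la\tau_1}g(\tau_1)-e^{-\mathrm i\la\tau_2}g(\tau_2).
\]
Plancherel's theorem gives $2\pi\mathcal E_\pm^2=\int Q_k^\pm(\hat\nu+\hat h,\la)\,d\la$. For a fixed $h\in H$ we have $\int Q_k^\pm(h,\la)\,d\la\le\pi\|h^\perp\|^2$. Hence, by Minkowski's inequality,
\[
\int Q_k^\pm(\hat h,\la)\,d\la\le\pi\mathsf e^2,\qquad \mathsf e=\Phi+\|g^\perp(\tau_1)\|+\|g^\perp(\tau_2)\| .
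\]
The triangle inequality and \eqref{freq} now give $\mathcal E_-\le\vartheta\mathcal E_++C\mathsf e$. Consequently
\[
\mathcal E_+^2-\mathcal E_-^2\ge c(\mathcal E_+^2+\mathcal E_-^2)-C\mathsf e^2 .
\]
On the other hand, \eqref{Db} gives $\|g(\tau_2)\|^2+2(\mathcal E_+^2-\mathcal E_-^2)\le\|g(\tau_1)\|^2+2\Phi M$. This proves \eqref{key}.

If $g$ is bounded and $\Phi<\infty$, then \eqref{key} shows that $\int_{\tau_1}^\infty\|g^\perp\|_1^2<\infty$. We may thus let $\tau_2\to\infty$ along a sequence on which $g^\perp(\tau_2)\to0$. This bounds the integral by $C(\|g(\tau_1)\|^2+\Phi^2+\Phi M)$. Inserting this bound in \eqref{low} and absorbing $\Phi M$, we obtain \eqref{key2}.
\end{proof}

In \eqref{key} the norms of $\pi_kg(\tau_1)$ and $\pi_kg(\tau_2)$ both have coefficient one. This has the following consequence.

\begin{cor}\label{C:pers}
Let $k\in\{\kappa-1,\kappa\}$, $P\in\Pp_k$ and $0<\delta<1$. Suppose that $\|P\|\le C_0$ and that $\|g\|\le C_0$ on an interval $I$. Suppose also that for both $\varrho=\pm1/\delta$ there is $g_\varrho\in\D_k(K)$, with forcing $f_\varrho$, such that
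\[
\|g_\varrho-g-\varrho P\|\le\delta\ \text{ on }I,\qquad\int_I\|f_\varrho\|\le\delta .
\]
Then the oscillation of $\ip gP$ on $I$ is at most $C\delta$.
\end{cor}

\begin{proof}
We have $\|g_\varrho\|^2=\varrho^2\|P\|^2+2\varrho\ip gP+O(1)$ and $\|g_\varrho^\perp\|=O(1)$. For $g_\varrho$ we also have $\Phi M=O(1)$. So \eqref{key} gives $\varrho\ip{g(\tau_2)-g(\tau_1)}P\le C$ for both signs of $\varrho$.
\end{proof}

\section{Lipschitz dependence of blowups}\label{S:lip}

\begin{prop}\label{P:lip}
There is $\Lambda_0>1$ with the following property. For $z,z'\in S$ let $w=u_{z'}-u_z$ and $T_0=\log(1/(\Lambda_0r))$. Then
\begin{alignat}{2}
\|w\|^2+\int_{\tau_0}^\infty\|w-\pi_\kappa w\|_1^2&\le Cr^{2\alpha}&\qquad&\text{on }(\tau_0,\infty),\label{E1}\\
\|[\p_\zeta V]^\kappa_z\|&\le Cr^\alpha&&\text{on }(\tau_0,T_0),\label{E2}\\
\|\theta[\p_tV]_z^{\kappa-1}\|&\le Cr^{1+\alpha}&&\text{on }(\tau_0,T_0),\label{E3}\\
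\|\p_\xi u_z\|&\le Cr^{1+\alpha}&&\text{on }(T_0-1,\infty).\label{E4}
\end{alignat}
Moreover, $S$ is $\omega$-regular with $\omega(r)=r^\alpha$.
\end{prop}

\begin{proof}
\emph{Step 1: The difference.} The function $w$ is bounded, and it belongs to $\D_\kappa(K)$ by \eqref{supp}. Since $V$ is Lipschitz in $(x,t)$, we have $\|w\|\le Cr$ for $\tau$ near $\tau_0$. By \eqref{force}, the forcing has $L^1$ norm at most $Cr^\alpha$. So \eqref{E1} follows from \eqref{key2}.

\medskip
\emph{Step 2: From the difference to the derivative.} Let $g_\sigma=[\p_\zeta V]^\kappa_{z+\sigma\zeta}$ and $g=g_0$, so that $w=\int_0^1g_\sigma\,d\sigma$. We have $\|g\|\le Cr$ on $(\tau_0-1,\tau_0+1)$. By \eqref{force}, the forcing $f$ of $g$ satisfies $\int_{\tau_0}^{T_0+1}\|f\|\le Cr^\alpha$. Let $M$ be the essential supremum of $\|g\|$ on $(\tau_0,T_0)$, which is finite. By \eqref{gron}, $\|g\|\le C(M+r^\alpha)$ up to time $T_0+1$. The constants in this step do not depend on $\Lambda_0\ge2$.

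For $\phi\in C_c^\infty(\R^{n+1}_+)$, the equation for $\p_\zeta V$ gives
\[
\frac d{d\sigma}\ip{g_\sigma}\phi=e^\tau\ip{\xi\cdot\nabla_xg_\sigma}\phi+\theta e^{2\tau}\ip{\Bb g_\sigma+[\p_\zeta F]^{\kappa-2}_{z+\sigma\zeta}}\phi .
\]
Let $\tau\le T_0$, so that $re^\tau\le1/\Lambda_0$. Then $g_\sigma(\tau)$ is obtained from $g(\tau')$, for some $\tau'$ with $|\tau'-\tau|\le1$, by a bounded translation and dilation. On the support of $\phi$ only $F_1$ contributes if $\tau_0$ is large, and the term containing $F$ is $O(r^\alpha)$ there. Moving the derivatives onto $\phi$ and using \eqref{E1}, we find
\begin{equation}\label{test}
|\ip g\phi|\le|\ip w\phi|+|\ip{g-w}\phi|\le C_\phi(r^\alpha+M/\Lambda_0).
\end{equation}
We have $\ip{(A-\kappa)g}g\ge2\|g\|^2-(\kappa+2)\|\pi_{<\kappa+2}g\|^2$. Approximate an orthonormal basis of the range of $\pi_{<\kappa+2}$ in $H$ by functions $\phi_i\in C_c^\infty(\R^{n+1}_+)$. Then \eqref{Db} yields
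\[
\frac12\frac d{d\tau}\|g\|^2\le-\|g\|^2+C\sum_i\ip g{\phi_i}^2+\|f\|\|g\| .
\]
With \eqref{test}, this gives $M\le Cr^\alpha+CM/\Lambda_0$. We fix $\Lambda_0$ large and obtain \eqref{E2}.

\medskip
\emph{Step 3: Separating space and time.} Let $\chi_1(\tau)$ be a smooth function equal to $1$ for $\tau\le T_0-1$ and to $0$ for $\tau\ge T_0$, with $|\chi_1|+|\dot\chi_1|\le C$. Consider
\[
h=\chi_1\theta[\p_tV]_z^{\kappa-1}-(1-\chi_1)[\p_\xi V]_z^{\kappa-1}.
\]
By Lemma~\ref{L:class}(iii), $h\in\D_{\kappa-1}(K)$. It is bounded, because $[\p_\xi V]_z^{\kappa-1}=\p_\xi u_z$ converges. Its norm near $\tau_0$ is at most $Cr^2$. By \eqref{E2},
\begin{equation}\label{match}
\|[\p_\zeta V]_z^{\kappa-1}\|\le Cr^{1+\alpha}\quad\text{on }(T_0-1,T_0).
\end{equation}
By \eqref{force} and \eqref{match}, the forcing of $h$ has $L^1$ norm at most
\[
C|\theta|\int_{\tau_0}^{T_0}e^{(1-\beta)\tau}d\tau+C|\xi|\int_{T_0-1}^\infty e^{-\beta\tau}d\tau+Cr^{1+\alpha}\le Cr^{1+\alpha}.
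\]
Hence $\|h\|\le Cr^{1+\alpha}$ by \eqref{key2}. Together with \eqref{match}, this proves \eqref{E3} and \eqref{E4}.

\medskip
\emph{Step 4: Conclusion.} Letting $\tau\to\infty$ in \eqref{E1} and \eqref{E4}, we get the first two estimates in \eqref{reg}. For $y>0$ we have $[\p_tV]_z^{\kappa-2}=\Bb u_z+f_z/2$. This converges to $\p_tp_z$ in the sense of distributions, uniformly on $S$. If $\p_tp_{z_0}\not\equiv0$, it follows that $\|[\p_tV]_z^{\kappa-2}\|\ge c>0$ for large $\tau$. Then \eqref{E3}, used on $(T_0-1,T_0)$, gives $|\theta|\le Cr^{2+\alpha}$.
\end{proof}

\section{Second order estimates}\label{S:second}

In this section $\beta>1$, so that $\alpha=1$, and $d<n$. For $\eta\in\R^d$ we write $\eta_z=(\eta,G_z\eta)$. By \eqref{defG}, $L_z\subset\{\eta_z\mid\eta\in\R^d\}$. Therefore
\[
S^d=\{z\in S\mid\dim L_z=d\}=\{z\in S\mid\p_{\eta_z}p_z=0\text{ for all }\eta\}
\]
is compact. It contains $\Sigma_\kappa^d\cap N$.

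\begin{prop}\label{P:second}
There are symmetric bilinear maps $B_z\colon\R^d\times\R^d\to\R^{n-d}$ and vectors $b_z\in\R^{n-d}$, continuous in $z\in S^d$, such that uniformly for $z,z'\in S^d$
\begin{align}
G_{z'}-G_z&=B_z(\xi',\cdot)+o(r),\label{S1}\\
\xi''&=\tfrac12(G_z+G_{z'})\xi'+b_z\theta+o(r^2).\label{S2}
\end{align}
\end{prop}

\begin{proof}
Below, $\delta(\tau)$ denotes various functions that tend to zero as $\tau\to\infty$ and do not depend on the points. We fix $\chi\in C_c^\infty(-1,0)$ with $\chi\ge0$ and $\int\chi=1$, and we let $\Av_\tau g=\int\chi(\sigma-\tau)g(\sigma)\,d\sigma$. For a polynomial $P$, the quantity $\ip{\Av_\tau[g]_z^k}P$ is the convolution of $g$ in $(x,t)$ with a smooth kernel of Gaussian decay. For bounded $g$ it is thus a smooth function of $z$.

\medskip
\emph{Step 1: Almost conserved components.} Let $(k,P)$ be $(\kappa,Rp_z)$ or $(\kappa-1,\p_ep_z)$ with $|e|=1$. Let $g=[\mathsf DV]_z^k$ be as in Lemma~\ref{L:class}(ii), with forcing $f$, and suppose that $\|g\|\le C$ on an interval $I\subset(\tau-1,\infty)$. We apply Corollary~\ref{C:pers} with $g_\varrho=g+\varrho Ru_z$ or $g_\varrho=g+\varrho\p_eu_z$, respectively. By Lemma~\ref{L:conv} and \eqref{force}, we obtain
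\begin{equation}\label{osc}
\operatorname*{osc}_I\ip gP\le\delta(\tau)+C\int_I\|f\| .
\end{equation}
The same argument works for $g=w/r$, where $w=u_{z'}-u_z$. Let $O_\sigma$ be the rotations generated by $R$, and take
\[
g_\varrho=r^{-1}(u_{z'}-u_z\circ O_{-\varrho r}).
\]
By \eqref{supp} and Lemma~\ref{L:class}(i), $g_\varrho\in\D_\kappa(K)$ when $|\varrho|r$ is small. Rotations are isometries of $H$, and so
\[
\|g_\varrho-g-\varrho Rp_z\|\le|\varrho|\big(\|Ru_z-Rp_z\|+C|\varrho|r\big).
\]
The forcing has $L^1(\tau-1,\infty)$ norm at most $C(1+|\varrho|)e^{(1-\beta)\tau}$. By \eqref{E1} and Corollary~\ref{C:pers}, for $r$ small depending on $\tau$,
\begin{equation}\label{oscw}
|\ip{p_{z'}-p_z-\Av_\tau w}{Rp_z}|\le\delta(\tau)r .
\end{equation}

\medskip
\emph{Step 2: Definition of $B_z$ and $b_z$.} For $z\in S^d$ and $\eta,\tilde\eta\in\R^d$ let
\[
B_z^\tau(\tilde\eta,\eta)=-\M_z^{-1}\ip{\p_{\eta_z}\Av_\tau[\p_{\tilde\eta_z}V]_z^\kappa}{\nabla''p_z},\qquad
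b_z^\tau=-\M_z^{-1}\ip{\Av_\tau[\p_tV]_z^{\kappa-1}}{\nabla''p_z}.
\]
These are continuous in $z$, and $B_z^\tau$ is symmetric. For $j>d$ consider the rotation $R_j=(x\cdot\eta_z)\p_{x_j}-x_j\p_{\eta_z}$. Since $\p_{\eta_z}p_z=0$, Gaussian integration by parts gives
\begin{equation}\label{ibp}
\ip{\p_{\eta_z}g}{\p_{x_j}p_z}=\tfrac12\ip g{R_jp_z},\qquad g\in H^1 .
\end{equation}

Let $E_z$ be the subspace of those $\tilde\eta\in\R^d$ for which $[\p_{\tilde\eta_z}V]_z^\kappa$ is bounded in $H$ on $(\tau_0,\infty)$. Let $S'$ be the set of those $z\in S^d$ for which $[\p_tV]_z^{\kappa-1}$ is bounded. The forcings of these functions are $O(e^{(1-\beta)\tau})$. So by \eqref{key2} the bounds are $C|\tilde\eta|$ and $C$, uniformly in $z$. By weak lower semicontinuity, the sets $\{(z,\tilde\eta)\mid\tilde\eta\in E_z\}$ and $S'$ are closed.

By \eqref{osc} and \eqref{ibp}, $B_z^\tau(\tilde\eta,\eta)$ converges as $\tau\to\infty$ to a limit $B_z^\infty(\tilde\eta,\eta)$, uniformly for $z\in S^d$ and unit vectors $\tilde\eta\in E_z$, $\eta\in\R^d$. Likewise $b_z^\tau$ converges uniformly on $S'$. We let $b_z$ be a continuous extension of its limit to $S^d$.

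For $z\in S^d$, consider the affine space of symmetric bilinear maps that agree with $B^\infty_z$ on $E_z\times\R^d$. It is nonempty and lower semicontinuous in $z$. Indeed, let $B$ belong to this space at $z_*$. By closedness and the uniform convergence, the norm of $B_z^\infty-B$ on $E_z\times\R^d$ tends to zero as $z\to z_*$. Extend this difference symmetrically, by zero on $E_z^\perp\times E_z^\perp$, and add it to $B$. This gives elements of the spaces at $z$ that tend to $B$. Michael's selection theorem \cite[Theorem $3.2''$]{Mi} now provides a continuous choice $B_z$.

By compactness, it suffices to prove \eqref{S1} and \eqref{S2} along sequences with
\[
z,z'\to z_*\in S^d,\qquad\xi'/r\to\xi_*,\qquad\theta/r^2\to\theta_* .
\]
From now on $o(\cdot)$ refers to such a sequence, with the other parameters fixed. By \eqref{first}, $\xi=(\xi')_z+O(r^2)$. Divide \eqref{E2} by $r$ and \eqref{E3} by $r^2$, and pass to the limit. We find that $\xi_*\in E_{z_*}$, and that $z_*\in S'$ unless $\theta_*=0$. Consequently,
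\begin{equation}\label{limits}
B_{z_*}^\tau(\xi_*,\cdot)\to B_{z_*}(\xi_*,\cdot),\qquad\theta_*b_{z_*}^\tau\to\theta_*b_{z_*}\qquad\text{as }\tau\to\infty .
\end{equation}

\medskip
\emph{Step 3: Proof of \eqref{S1}.} Let $|\eta|=1$. Subtracting $\p_{\eta_z}p_z=0$ from $\p_{\eta_{z'}}p_{z'}=0$ gives
\[
\p_{\eta_z}(p_{z'}-p_z)+\big((G_{z'}-G_z)\eta\big)\cdot\nabla''p_{z'}=0 .
\]
We pair this with $\nabla''p_z$ and use the Lipschitz bounds, \eqref{ibp} and \eqref{oscw}. The result is
\[
\M_z(G_{z'}-G_z)\eta=-\ip{\p_{\eta_z}\Av_\tau w}{\nabla''p_z}+O(\delta(\tau)r)+o(r).
\]
For fixed $\tau$, Taylor's formula with respect to the center allows us to replace $w$ by $[\p_{(\xi')_z}V]_z^\kappa$, with an error $O(r^2)$. Thus
\[
(G_{z'}-G_z)\eta=B_z^\tau(\xi',\eta)+O(\delta(\tau)r)+o(r).
\]
Divide by $r$, pass to the limit along the sequence, and let $\tau\to\infty$. By \eqref{limits} we obtain \eqref{S1}.

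\medskip
\emph{Step 4: A negligible component of $w$.} Let $P=\p_{x_j}p_{z_*}$. We claim that
\begin{equation}\label{mode}
r^{-1}\ip{w(\tau)}P\to0\qquad\text{as }\tau\to\infty\text{ and }z,z'\to z_* .
\end{equation}
The trace of $p_{z_*}$ is nonnegative, so $P$ vanishes on $Z(p_{z_*})\times\{0\}$. Fix $\epsilon>0$. Cutting off $\operatorname{sgn}(P)(|P|-\epsilon')^+$ with $\epsilon'$ small, we find a compactly supported Lipschitz function $\phi$ that vanishes near this set and satisfies $\|\phi-P\|_1\le\epsilon$. By Lemma~\ref{L:conv}, $\nu_z$ and $\nu_{z'}$ annihilate $\phi$ when $\tau$ is large and $z,z'$ are near $z_*$. Since $AP=(\kappa-1)P$, we then have
\[
\frac d{d\tau}\ip w\phi=\ip w\phi-\ip{(A-\kappa+1)w}{\phi-P}+\ip{f_{z'}-f_z}\phi .
\]
The function $\ip w\phi$ is bounded, so we may integrate this equation from $+\infty$. By \eqref{E1} and \eqref{force}, we get $|\ip{w(\tau)}\phi|\le C\epsilon r+Cre^{(1-\beta)\tau}$. As $|\ip w{\phi-P}|\le C\epsilon r$, the claim follows.

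\medskip
\emph{Step 5: Proof of \eqref{S2}.} Fix a large $\Lambda\ge e\Lambda_0$ and let $T=\log(1/(\Lambda r))$. Consider
\[
J(\sigma)=\ip{\Av_T[V]^{\kappa-1}_{z+\sigma\zeta}}{\nabla''p_{z_*}},\qquad
J'(\sigma)=\ip{\Av_T[\p_\zeta V]^{\kappa-1}_{z+\sigma\zeta}}{\nabla''p_{z_*}},\qquad 0\le\sigma\le1 .
\]
By \eqref{mode}, $J(1)-J(0)=\ip{\Av_T(e^{-\tau}w)}{\nabla''p_{z_*}}=o(r^2)$. By \eqref{E2},
\[
\|[\p_\zeta V]_z^{\kappa-1}\|\le C\Lambda r^2\quad\text{on }(T-2,T+1).
\]
To estimate $J'''$ we put the two further derivatives on the kernel. Each contributes a factor $C/\Lambda$. In the self-similar variables centered at $z$, the shifted kernel times the resulting polynomial factors is at most $Ce^{-|X|^2/5}$. Since $e^{|X|^2/20}\in H$, the Cauchy--Schwarz inequality gives $|J'''|\le Cr^2/\Lambda$. The trapezoid rule then yields
\begin{equation}\label{trap}
J'(0)+J'(1)=O(r^2/\Lambda)+o(r^2).
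\end{equation}

We now compute $J'(0)$. Replacing $p_{z_*}$ by $p_z$ costs $o(r^2)$, and we split $\p_\zeta=\p_\xi+\theta\p_t$. By \eqref{E2}--\eqref{E4}, $r^{-2}\p_\xi u_z$ is bounded by $C\Lambda$ on $(T-1,\infty)$. Its forcing there has $L^1$ norm at most $Cr^{-1}e^{-\beta T}=o(1)$. Hence \eqref{osc} and \eqref{defG} give
\[
\ip{\Av_T\p_\xi u_z}{\nabla''p_z}=\M_z(\xi''-G_z\xi')+o(r^2).
\]
By \eqref{E3}, we may also apply \eqref{osc} to $r^{-2}\theta[\p_tV]_z^{\kappa-1}$ on $(\tau-1,T)$, with constants independent of $\Lambda$. Therefore
\[
J'(0)=\M_z(\xi''-G_z\xi'-\theta b_z^\tau)+O(\delta(\tau)r^2)+o(r^2).
\]
Exchanging $z$ and $z'$ in Proposition~\ref{P:lip}, we obtain the same formula for $J'(1)$, with $z'$ in place of $z$. For fixed $\tau$, the expressions in parentheses are $O(r^2)$. So \eqref{trap} and the continuity of $\M_z$ and $b_z^\tau$ give
\[
\xi''-\tfrac12(G_z+G_{z'})\xi'-\theta b_{z_*}^\tau=O\big((\delta(\tau)+1/\Lambda)r^2\big)+o(r^2).
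\]
Divide by $r^2$, pass to the limit along the sequence, and let $\Lambda,\tau\to\infty$. By \eqref{limits} we obtain \eqref{S2}.
\end{proof}

\section{Structure of the singular set}\label{S:structure}

We can now state the main result. As before, $x=(x',x'')\in\R^d\times\R^{n-d}$ are rotated coordinates with $L_{z_0}=\{x''=0\}$. The variable $x''$ is absent if $d=n$.

\begin{thrm}[Structure of the singular set]\label{T:main}
Let $U$ solve \eqref{pb}, with $\psi\in H^{\ell,\ell/2}(Q_1)$ and $\ell\ge4$. Let $\kappa=2m<\ell$ and $z_0\in\Sigma_\kappa^d$. Assume that $p_{z_0}$ satisfies \textup{(A)} or \textup{(B)} of Proposition~\ref{P:adm}, as is always the case if $a\ge0$. Let $\alpha=\min\{1,\ell-\kappa\}$, or any $\alpha\in(0,1)$ if $\ell=\kappa+1$. Then $z_0$ has a neighborhood $N$ with the following properties.
\begin{itemize}
\item[(i)] $\|p_{z'}-p_z\|\le C|z'-z|^\alpha$ for all $z,z'\in\Sigma_\kappa\cap N$.
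\item[(ii)] If $d<n$, then $\Sigma_\kappa\cap N$ lies in a single graph $x''=g(x',t)$ of class $H^{1+\alpha,(1+\alpha)/2}$.
\item[(iii)] If $p_{z_0}$ depends on $t$, as it does when $d=n$, then any two points of $\Sigma_\kappa\cap N$ satisfy $|t_1-t_2|\le C|x_1-x_2|^{2+\alpha}$. The set $\Sigma_\kappa\cap N$ lies in a single $d$-dimensional manifold
\[
x''=g(x'),\qquad t=h(x'),
\]
where $\nabla g$ and $\nabla^2h$ are $\alpha$-H\"older continuous.
\item[(iv)] If $\ell>\kappa+1$ and $d<n$, then $\Sigma_\kappa^d\cap N$ lies in a single graph $x''=g(x',t)$ of class $C^{2,1}$. In the situation of \textup{(iii)}, it lies in a single $d$-dimensional manifold of class $C^2$.
\end{itemize}
\end{thrm}

\begin{thrm}[The general case]\label{T:log}
Without the assumption \textup{(A)} or \textup{(B)}, statements \textup{(i)--(iii)} hold for every $a\in(-1,1)$ and every $z_0\in\Sigma_\kappa^d$, with the modulus $r^\alpha$ replaced by $\omega(r)=|\log r|^{-1/2}$. In particular, the graph in \textup{(ii)} is of class $H^{1+\omega}$.
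\end{thrm}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:log}]
By Propositions~\ref{P:adm}, \ref{P:lip} and~\ref{P:log}, the compact set $S\supset\Sigma_\kappa\cap N$ is $\omega$-regular for the respective modulus $\omega$. This contains (i).

Since $G_{z_0}=0$, \eqref{first} gives $|\xi''|\le r/2$ when $N$ is small. Hence $r$ is comparable to $|\xi'|+|\theta|^{1/2}$ on $S$. So $S$ is the graph of a function $x''=g(x',t)$ over a compact set, and \eqref{first} is the condition \eqref{Wh1} for $g$. This proves (ii).

If $p_{z_0}$ depends on $t$, then $|\theta|\le Cr^2\omega(r)$, and $r$ is comparable to $|\xi'|$. Thus $S$ is a graph over a compact subset of $\R^d$. We apply the Euclidean Whitney theorem to $x''$, with first derivatives $G_z$, and to $t$, with vanishing first and second derivatives. This proves (iii).

Under the hypotheses of (iv), Proposition~\ref{P:second} gives on $S^d$
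\[
\xi''=G_z\xi'+\tfrac12B_z(\xi',\xi')+b_z\theta+o(r^2),\qquad G_{z'}-G_z=B_z(\xi',\cdot)+o(r).
\]
These are the conditions \eqref{Wh2}, and the first assertion follows. If $p_{z_0}$ depends on $t$, then $\theta=O(|\xi'|^3)$, and they become Whitney's conditions for a $C^2$ function of $x'$ alone.
\end{proof}

\begin{rmrk}
Condition (B) always holds in the following cases.
\begin{itemize}
\item If $\kappa=2$, then $p(x,0,t)=x\cdot\mathsf Qx-ct$ with $\mathsf Q\ge0$ and $c\ge0$. So $Z(p)$ is empty or a proper linear subspace.
\item If $d=n$, then $p(x,0,t)=c(-t)^m$ and $Z(p)$ is empty.
\item If $d=n-1$ and $\p_tp\equiv0$, then $p(x,0,t)=c(x\cdot e)^\kappa$ and $Z(p)$ is a hyperplane.
\end{itemize}
So a point not covered by Theorem~\ref{T:main} has $\kappa\ge4$. Moreover, either $\p_tp_z\equiv0$ and $d\le n-2$, or $\p_tp_z\not\equiv0$ and $d\le n-1$. By Theorem~\ref{T:log}, such points form a set of parabolic Hausdorff dimension at most $n$.
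\end{rmrk}

\begin{rmrk}
For $\ell=\kappa+\alpha\ge4$ with $0<\alpha<1$, the exponent in (ii) cannot be improved. Let $n\ge2$, and let $\mathcal S\subset\R^n$ be a $C^{1,\alpha}$ graph of no better H\"older class. Let $\rho$ be a regularized signed distance to $\mathcal S$, so that $\rho\in C^{1,\alpha}$ and $|\nabla^j\rho|\le C_j|\rho|^{1+\alpha-j}$ for $j\ge2$. Then $\psi=-\rho^\kappa$ belongs to $H^{\ell,\ell/2}$ and $U\equiv0$ solves \eqref{pb}. In this example $\Sigma_\kappa^{n-1}=(\mathcal S\cap B_1)\times(-1,0]$.
\end{rmrk}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{P:adm}]
For $0<\sigma<1$ define $\mathsf b_l(\sigma)>0$ by
\[
\sum_{l\ge0}\mathsf b_l(\sigma)q^l=(1-q)^{\sigma-1}.
\]
An orthonormal eigenbasis of $A$ consists of the products $h_{\mathbf m}(x)\mathcal L_l(y)$. Here $h_{\mathbf m}$ is a Hermite polynomial of degree $|\mathbf m|$, and $\mathcal L_l$ is a Laguerre polynomial in $y^2/4$ with parameter $-s$, of degree $2l$ in $y$. One has $\mathcal L_l(0)^2=\mathsf b_l(s)$ and, in one variable, $h_{2l}(0)^2=\mathsf b_l(1/2)$.

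If $\nu\in H^{-1}$ is supported in $\R^n$, it annihilates the polynomials that vanish on $\{y=0\}$. So, with $c_{\mathbf m}=\ip\nu{h_{\mathbf m}}$,
\begin{equation}\label{coef}
\|\pi_j\nu\|^2=\sum_{|\mathbf m|+2l=j}\mathsf b_l(s)|c_{\mathbf m}|^2 .
\end{equation}
We regard $\nu$ as the distribution $\sum c_{\mathbf m}h_{\mathbf m}$ on $\R^n$. By the trace theorem for the weight $y^a$, this distribution is in $H^{-s}_{\rm loc}(\R^n)$. An algebraic set of dimension at most $n-2s$ has zero $(s,2)$-capacity, and therefore supports no nonzero distribution of that class. See \cite[Sections 2.7, 3.3 and 5.1]{AH}.

\medskip
\emph{Step 1: Compactness.} Let $s_i\to s\in(0,1)$, and let $p_i$ be non-admissible for $s_i$. Suppose that the traces of $p_i$ converge to the trace of some $p\ne0$. Along a subsequence there are a fixed $k\in\{\kappa-1,\kappa\}$, numbers $\la_i$, and $\nu_i$ supported in $K_{1/i}(p_i)$, such that
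\[
Q_k^-(\nu_i,\la_i)>(1-1/i)Q_k^+(\nu_i,\la_i),\qquad\|\pi_{<k}\nu_i\|=1 .
\]
Since $(1+\la^2)Q_k^-(\nu_i,\la)\le k$ and $(j-k)^2+\la^2\le(j-k)^2(1+\la^2)$ for $j>k$, we get
\begin{equation}\label{bound}
\sum_{j>k}\frac{\|\pi_j\nu_i\|^2}{j-k}\le(1+\la_i^2)Q_k^+(\nu_i,\la_i)\le2k .
\end{equation}
In \eqref{coef}, keep the term $l=0$ if $|\mathbf m|\ne k$ and the term $l=1$ if $|\mathbf m|=k$. It follows that the coefficients of $\nu_i$ satisfy $\sum|c_{\mathbf m}|^2/(1+|\mathbf m|)\le C$. Thus a subsequence converges weakly, in the dual of the Gaussian Sobolev space $H^1$ on $\R^n$, to a distribution $\nu$ supported in $Z(p)$. By \eqref{coef}, \eqref{bound} and Fatou's lemma, $\nu\in H^{-1}$ for the limiting value $s$. Moreover $\|\pi_{<k}\nu\|=1$.

\medskip
\emph{Step 2: Case \textup{(A)}.} If $s\le1/2$, then $Z(p)$ has dimension at most $n-1\le n-2s$. Hence $\nu=0$, a contradiction. Taking constant sequences, we see that every $p$ is admissible for $s\le1/2$. If no $s_0>1/2$ existed, there would be non-admissible $p_i$ with $s_i\downarrow1/2$. After normalizing their traces and passing to a subsequence, we would reach the same contradiction.

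\medskip
\emph{Step 3: Case \textup{(B)}.} We may assume that $s>1/2$, and we take constant sequences $s_i=s$ and $p_i=p$. Sets of dimension at most $n-2$ are removable, so after a rotation $\nu$ is supported in $\{x_n=0\}$.

If $|\la_i|\to\infty$ along a subsequence, then \eqref{bound} and Fatou's lemma give $\sum_j\|\pi_j\nu\|^2<\infty$. Since $\sum_l\mathsf b_l(s)=\infty$, \eqref{coef} forces $\nu=0$, a contradiction. So we may assume that $\la_i\to\la$, and by symmetry that $\la\ge0$. Then
\begin{equation}\label{contra}
Q_k^+(\nu,\la)\le Q_k^-(\nu,\la).
\end{equation}

Write $\mathbf m=(\mathbf m',m_n)$. For fixed $\mathbf m'$, the functional $\phi\mapsto\ip\nu{h_{\mathbf m'}\phi(x_n)}$ is in $H^{-1}_{\rm loc}(\R)$ and is supported at the origin. It is therefore a multiple of the Dirac mass, that is, $c_{\mathbf m}=c_{\mathbf m'}h_{m_n}(0)$. Let $\sigma=s-1/2\in(0,1/2)$. Since $(1-q)^{-1/2}(1-q)^{s-1}=(1-q)^{\sigma-1}$, formula \eqref{coef} becomes
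\[
\|\pi_j\nu\|^2=\sum_{|\mathbf m'|+2l=j}\mathsf b_l(\sigma)|c_{\mathbf m'}|^2 .
\]
Consequently
\[
Q_k^+(\nu,\la)-Q_k^-(\nu,\la)=\sum_{\mathbf m'}|c_{\mathbf m'}|^2\,\mathcal J(k-|\mathbf m'|,\la),\qquad
\mathcal J(j,\la)=\sum_{2l\ne j}\frac{\mathsf b_l(\sigma)(2l-j)}{(2l-j)^2+\la^2}.
\]
To contradict \eqref{contra}, it suffices to show that $\mathcal J(j,\la)>0$ for every integer $j$. This is clear for $j\le0$. For $j\ge1$ we use the Beta function
\[
\mathrm B(v,\sigma)=\frac{\Gamma(v)\Gamma(\sigma)}{\Gamma(v+\sigma)}=\sum_{l\ge0}\frac{\mathsf b_l(\sigma)}{l+v}.
\]
If $\la>0$ and $v=(-j+\mathrm i\la)/2$, then $2\mathcal J(j,\la)=\operatorname{Re}\mathrm B(v,\sigma)$. Euler's reflection formula gives
\[
\mathrm B(v,\sigma)=(\cos\pi\sigma+\sin\pi\sigma\cot\pi v)\,\mathrm B(1-\sigma-v,\sigma).
\]
Because $j$ is an integer, $\cot\pi v=-\mathrm i\varsigma$, where $\varsigma>0$ equals $\coth(\pi\la/2)$ or $\tanh(\pi\la/2)$. Every term of the series for $\mathrm B(1-\sigma-v,\sigma)$ has positive real and imaginary parts. Hence
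\[
2\mathcal J(j,\la)\ge\cos(\pi\sigma)\operatorname{Re}\mathrm B(1-\sigma-v,\sigma).
\]
Both sides are continuous at $\la=0$, and the right-hand side is positive for all $\la\ge0$ since $\sigma<1/2$. This completes the proof.
\end{proof}

\end{document}
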